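\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\claim}[1]{\medskip\noindent\underline{\bf Claim #1:}}

\begin{document}

\title[Unconditional Well--Posedness in the Full Critical Range]
{Unconditional Well--Posedness of Quasilinear Parabolic Equations in the Full Critical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K90, 35K59, 35A02; Secondary 35B30, 35B44}
\keywords{quasilinear parabolic equations, critical spaces, unconditional uniqueness, non--uniqueness, continuous interpolation spaces}

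\begin{abstract}
We strengthen the well--posedness theorem of LeCrone and Simonett for quasilinear parabolic equations in critical continuous interpolation spaces. A function that is continuous in the phase space is shown to be the classical solution if it solves the equation in the $L_p$--sense for some $p>1$, or at all times outside a countable set. For $p=1$ this is false, even without lower--order terms. We obtain well--posedness for all lower--order exponents permitted by scaling, with the optimal H\"older dependence on the data. This includes a range in which the solution map need not be uniformly continuous. Maximal regularity is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear parabolic problem
\begin{equation}\label{Eq}
\begin{cases}
\dot u+A(u)u=F(u), & t>0,\\
u(0)=x,
\end{cases}
\end{equation}
with a singular nonlinearity $F$ and a rough initial value $x$. We determine the exponents in the singular structure of $F$ that guarantee well--posedness, and the $L_p$--classes in which solutions are unique.

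Let $E_1$ be a Banach space that is densely embedded in the Banach space $E_0$. We write $E_\theta:=(E_0,E_1)^0_{\theta,\infty}$ for the continuous interpolation spaces, and $|\cdot|_\theta$ for the norm of $E_\theta$, $0\le\theta\le1$. Let $\cH(E_1,E_0)$ be the set of all $B\in\cL(E_1,E_0)$ such that $-B$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$. We fix $\mu\in(0,1)$ and an open set $V_\mu\subset E_\mu$, and impose two hypotheses.
\begin{itemize}
\item[{\bf (H1)}] The map $A:V_\mu\to\cH(E_1,E_0)$ is locally Lipschitz continuous.
\item[{\bf (H2)}] $F$ maps $V_\mu\cap E_1$ into $E_0$. There are $\beta\in(\mu,1]$, $\beta_j\in[0,1)$ and $\rho_j\ge0$ with
\begin{equation}\label{Crit}
\rho_j(\beta-\mu)+\beta_j\le1,\qquad j=1,\dots,m,
\end{equation}
such that each point of $V_\mu$ has an $E_\mu$--neighborhood $U$ and a constant $C$ with
\begin{equation}\label{Struct}
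|F(x)-F(y)|_0\le C\sum_{j=1}^m\big(1+|x|_\beta^{\rho_j}+|y|_\beta^{\rho_j}\big)|x-y|_{\beta_j},\qquad x,y\in U\cap E_1 .
\end{equation}
\end{itemize}
As in \cite{PW17,PSW18}, an index $j$ is \emph{critical} if \eqref{Crit} is an equality. Condition \eqref{Crit} says that $\mu$ is at least the \emph{critical weight}
\[
\mu_{\rm crit}:=\beta-\min_{\rho_j>0}\frac{1-\beta_j}{\rho_j}.
\]

LeCrone and Simonett \cite[Theorem 2.2]{LS}, building on \cite{An90,CS01,As12}, solved \eqref{Eq} under the further assumptions that each $A(x)$ has continuous maximal regularity and that $\mu\le\beta_j\le\beta<1$. (Their regular term $F_1$ corresponds to an index with $\rho_j=0$, $\beta_j=\mu$.) They obtained uniqueness and Lipschitz dependence on $x$ in the class of classical solutions with $|\dot u(t)|_0+|u(t)|_1=o(t^{\mu-1})$. Our main result, Theorem~\ref{Main}, improves this in three respects.

\smallskip
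\emph{Uniqueness is unconditional.} Suppose $u\in C([0,T],V_\mu)$ solves \eqref{Eq} almost everywhere and lies, locally in $(0,T]$, in $W^1_p(E_0)\cap L_p(E_1)$ for some $p>1$. Then $u$ is the classical solution. For $p<1/(1-\mu)$ this integrability is supercritical: the associated trace space is larger than $E_\mu$, and $A$ need not be defined on it. No integrability at all is needed if the equation holds outside a countable set of times. It is natural to ask whether $p=1$, the class of all strong solutions, can be included. Theorem~\ref{NonUnique} shows that it cannot, even under the hypotheses of \cite{LS} and with $F=0$.

\smallskip
\emph{The critical weight is reached for all $\beta_j\in[0,1)$.} If $\beta_j<\mu$, then \cite{LS} applies only after $\beta_j$ has been raised to $\mu$, and this costs initial regularity. For example, if $\beta=3/4$, $\rho_1=2$ and $\beta_1=0$, one needs $\mu\ge1/2$, whereas Theorem~\ref{Main} reaches $\mu_{\rm crit}=1/4$. In the new range the solution map is continuous, but in general not uniformly continuous on any neighborhood of a given point. We find its optimal H\"older exponents in weaker norms. Neither \eqref{Crit} nor the condition $\beta_j<1$ can be relaxed.

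\smallskip
\emph{Maximal regularity is not used.} By Baillon's theorem \cite{Ba80}, continuous maximal regularity of an unbounded operator forces $E_0$ to contain $c_0$. Here $E_0$ is arbitrary.

\smallskip
Critical spaces were treated by maximal $L_p$--regularity in \cite{PW17,PSW18}, in \cite[Section 18.2]{HNVW}, and most recently by Theewis and Veraar \cite{TV}. In these works differences are measured in norms at least as strong as that of the phase space, and the uniqueness class has the scaling of the phase space. Matioc, Roberti and Walker \cite{MRW}, extending \cite{MW}, treat the critical case without maximal regularity. For quasilinear problems they require $A$ to be Lipschitz on a space of strictly lower order than the phase space, and $F$ to take values in a space of positive order. A norm below the phase space does occur in their condition on $F$, but with no more growth than is admissible for the norm of the phase space. Their semiflow is Lipschitz, and uniqueness holds among classical solutions with a weighted decay condition. On the other hand, \cite{MRW,TV} use other interpolation methods and let $F$ trade regularity of its values for faster growth. We do not consider these variants.

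Several of our arguments have precedents in concrete equations. For classical solutions of semilinear heat equations, the weighted condition at $t=0$ was removed by Brezis and Cazenave \cite{BC96}. For the Navier--Stokes equations, uniqueness under continuity in a critical space together with a supercritical integrability condition goes back to Chemin \cite{Ch99}; see May \cite{May} and the work of Lemari\'e--Rieusset cited there. The contrast between $p>1$ and $p=1$ is known for elliptic equations with continuous coefficients \cite{JMV}. Our main tool is the pointwise inequality \eqref{Pointwise}, which bounds $|u|_1$ by a small multiple of its own maximal function. We derive it by optimizing a length scale, in the manner of Hedberg \cite{He72}, and iterate it as in Rubio de Francia's algorithm. The treatment of $\beta_j=0$ uses the idea of Nagumo's uniqueness criterion. Our counterexamples are dyadic systems; see \cite{FK} for a different kind of non--uniqueness in such a system.

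The paper is arranged as follows. Section~\ref{S2} contains the main theorem and its proof. Section~\ref{S3} shows that it is sharp, and that a bound in $E_\mu$ does not prevent blow--up. In Section~\ref{S4} we apply it to the surface diffusion flow and to a particle driven by a diffusing field.

\section{Well--Posedness of \eqref{Eq}}\label{S2}

We may assume $|\cdot|_0\le|\cdot|_1$. For $0<\theta<1$ we use the norm
\[
|x|_\theta:=\sup_{0<t\le1}t^{-\theta}K(t,x),\qquad K(t,x):=\inf_{y\in E_1}\big(|x-y|_0+t|y|_1\big),
\]
and $E_\theta$ is the closure of $E_1$ in this norm. Thus $K(t,x)=o(t^\theta)$ for $x\in E_\theta$. The function $\theta\mapsto|x|_\theta$ is increasing and logarithmically convex on $[0,1]$; we refer to the latter property as \emph{interpolation}.

For $J=[0,T]$, let $\E_{1,\mu}(J)$ be the space of all $u\in C^1((0,T],E_0)\cap C((0,T],E_1)$ for which $t^{1-\mu}(|\dot u(t)|_0+|u(t)|_1)\to0$ as $t\to0$, normed by the supremum of this expression. The space $\E_{0,\mu}(J)\subset C((0,T],E_0)$ is defined likewise by means of $t^{1-\mu}|f(t)|_0$. An operator $B\in\cH(E_1,E_0)$ has continuous maximal regularity, written $B\in\cM_\mu(E_1,E_0)$, if $u\mapsto(\dot u+Bu,u(0))$ is an isomorphism of $\E_{1,\mu}(J)$ onto $\E_{0,\mu}(J)\times E_\mu$.

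A function $u\in C([0,T],V_\mu)$ with $u(0)=x$ is called
\begin{itemize}
\item a \emph{classical solution} if $u\in C^1((0,T],E_0)\cap C((0,T],E_1)$ and the equation holds on $(0,T]$;
\item an \emph{$L_p$--solution}, $1\le p<\infty$, if $u\in W^1_p((s,T),E_0)\cap L_p((s,T),E_1)$ for all $s\in(0,T)$ and the equation holds almost everywhere;
\item a \emph{pointwise solution} if, for all but countably many $t\in(0,T)$, we have $u(t)\in E_1$, the derivative $\dot u(t)$ exists in $E_0$, and the equation holds at $t$.
\end{itemize}
The same terms are used on other compact intervals.

\begin{thm}\label{Main}
Assume {\bf (H1)--(H2)} and put $\beta_*:=\min\{\mu,\beta_1,\dots,\beta_m\}$.
\begin{itemize}
\item[{\bf (a)}] {\bf (Local Solutions)} Let $x_0\in V_\mu$, and let $\kappa\in(0,1]$ be such that $\theta:=\kappa\beta_*+(1-\kappa)\mu>0$. There are $\tau,\delta,\sigma>0$ such that \eqref{Eq} has a unique classical solution $u(\cdot,x)$ on $[0,\tau]$ for each $x\in\bar B_{E_\mu}(x_0,\delta)$. The map $x\mapsto u(\cdot,x)$ is continuous from this ball into $\E_{1,\mu}([0,\tau])\cap C([0,\tau],E_\mu)$, and
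\begin{equation}\label{Holder}
\|u(\cdot,x)-u(\cdot,y)\|_{C([0,\tau],E_\theta)}\le\sigma|x-y|_{\beta_*}^{\kappa},\qquad x,y\in\bar B_{E_\mu}(x_0,\delta).
\end{equation}
\item[{\bf (b)}] {\bf (Maximal Solutions, Unconditional Uniqueness)} For each $x\in V_\mu$ there is a maximal classical solution $u(\cdot,x)$, defined on $[0,t^+(x))$. If $v$ is an $L_p$--solution for some $p>1$, or a pointwise solution, on $[0,T]$ with $v(0)=x$, then $T<t^+(x)$ and $v=u(\cdot,x)$ on $[0,T]$.
\item[{\bf (c)}] {\bf (Global Solutions)} If $u(t_n,x)$ converges in $V_\mu$ along some sequence $t_n\uparrow t^+(x)$, then $t^+(x)=\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{Semiflow}
The map $(t,x)\mapsto u(t,x)$ is a continuous semiflow on $V_\mu$. It is locally Lipschitz in $x$ if $\beta_*=\mu$. If $\beta_*=\mu$ and $A(x_0)\in\cM_\mu(E_1,E_0)$, then $x\mapsto u(\cdot,x)$ is Lipschitz from $\bar B_{E_\mu}(x_0,\delta)$ into $\E_{1,\mu}([0,\tau])$ for small $\tau,\delta$.
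\end{cor}

\begin{remark}
If $t^+(x)<\infty$, either set of conditions in \cite[Theorem 2.2(c)]{LS} produces a sequence as in (c). Hence Theorem~\ref{Main} and Corollary~\ref{Semiflow} contain all of \cite[Theorem 2.2]{LS}.
\end{remark}

The proof uses only classical linear theory. Consider operators $B\in\cH(E_1,E_0)$ such that (after complexification)
\begin{equation}\label{Sect}
\|B\|_{\cL(E_1,E_0)}\le M,\qquad |z|\,|y|_0+|y|_1\le M|(z+B)y|_0\quad({\rm Re}\,z\ge0,\ y\in E_1).
\end{equation}
They are invertible, and for $0<t\le1$, $0\le\vartheta\le\vartheta'\le1$ they satisfy
\begin{equation}\label{Semi}
|e^{-tB}y|_{\vartheta'}\le Ct^{\vartheta-\vartheta'}|y|_\vartheta,\qquad |e^{-tB}y-y|_0+t|e^{-tB}y|_1\le CK(t,y),
\end{equation}
where $C=C(M)$. The semigroup is strongly continuous on every $E_\vartheta$. Applying $e^{-tB}$ and letting $t\to0$, we see that
\begin{equation}\label{Fatou}
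y_n,y\in E_1,\quad |y_n-y|_0\to0\quad\Longrightarrow\quad |y|_1\le C\sup_n|y_n|_1 .
\end{equation}
We also need the Sobolevskii--Tanabe theorem. Here $[\,\cdot\,]_\nu$ is the H\"older seminorm.

\begin{prop}\label{Lin}
Let $J=[s_0,s_0+h]$, $h\le1$, $\nu\in(0,1)$. Suppose that $B(t)$ satisfies \eqref{Sect} for $t\in J$, and that $B\in C^\nu(J,\cL(E_1,E_0))$ with $h^\nu[B]_\nu\le1$. Then $B$ has a parabolic evolution operator $U$, and there is $M_1=M_1(M,\nu)\ge1$ with
\[
\|U(t,s)\|_{\cL(E_0,E_\vartheta)}\le M_1(t-s)^{-\vartheta},\qquad 0\le\vartheta\le1 .
\]
Every $v\in W^1_1(J,E_0)\cap L_1(J,E_1)$ with $\dot v+Bv=f$ and $v(s_0)=y$ is given by $v(t)=U(t,s_0)y+\int_{s_0}^tU(t,s)f(s)\,ds$. Conversely, for $y\in E_0$ and $f\in C^\nu(J,E_0)$ this formula defines a solution which, on $J\setminus\{s_0\}$, is $C^1$ in $E_0$ and locally H\"older continuous in $E_1$. It belongs to $C(J,E_1)$ if $y\in E_1$, and
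\begin{equation}\label{LinEst}
|v(t)|_1\le M_1\big((t-s_0)^{k-1}|y|_k+\|f\|_\infty+h^\nu[f]_\nu\big),\qquad y\in E_k,\ k=0,1 .
\end{equation}
\end{prop}

See \cite[Sections II.1.2, II.4.4, II.5.1]{Am95} or \cite[Chapter 6]{Lu95}. The constants are independent of $h$, as one sees by rescaling $J$ to unit length and giving $E_1$ the norm $|\cdot|_0+h|\cdot|_1$. The case $k=1$ of \eqref{LinEst} follows from the case $y=0$, applied to $v-y$.

\begin{proof}[Proof of Theorem~\ref{Main}]
Fix $x_0\in V_\mu$, write $\B_\varepsilon:=\bar B_{E_\mu}(x_0,\varepsilon)$, and set
\[
\gamma:=\max\{\mu,\beta_1,\dots,\beta_m\}<1,\qquad q:=\frac{1-\gamma}{1-\mu}\in(0,1].
\]
Adding a multiple of $u$ to both sides of \eqref{Eq} changes neither $\beta_*$ nor $\gamma$. We may therefore assume that, on some ball $\B_{r_0}\subset V_\mu$, the map $A$ is Lipschitz, all $A(x)$ satisfy \eqref{Sect} with one constant $M$, and \eqref{Struct} holds. Put $S(t):=e^{-tA(x_0)}$. Constants $C$ may depend on $x_0$ and on fixed exponents, but not on $\varepsilon$, $T$ or the solution. Constants $C_\varepsilon$ may also depend on $\varepsilon$.

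For $x,y\in\B_{r_0}\cap E_1$ define
\[
R(x,y):=(A(x)-A(y))y+F(y)-F(x).
\]
For each such $x$, the equation can be written as
\begin{equation}\label{Frozen}
\dot u+A(x)u=F(x)+R(x,u).
\end{equation}
Suppose $\lambda\ge1$ and $|x|_1,|y|_1\le\lambda^{1-\mu}$. By interpolation $|x|_\beta,|y|_\beta\le C\lambda^{\beta-\mu}$, so by \eqref{Crit} the $j$th term of \eqref{Struct} is at most $C\lambda^{1-\beta_j}|x-y|_{\beta_j}$. Also $|(A(x)-A(y))y|_0\le C\lambda^{1-\mu}|x-y|_\mu$. Interpolating again, we get
\begin{equation}\label{Diff}
|F(x)-F(y)|_0+|R(x,y)|_0\le C\big(\lambda^{1-\vartheta}|x-y|_\vartheta+\lambda^{1-\gamma}|x-y|_\gamma\big),\quad \vartheta\in\{0,\beta_*\}.
\end{equation}
If $\beta_*<\mu$, using \eqref{Diff} with a fixed $y$ gives only a superlinear bound for $F(x)$. A linear bound follows by approaching $x$ through a chain of regularizations.

\claim{1} There is $\varepsilon_0\in(0,\min\{1,r_0\}]$ such that for $0<\varepsilon\le\varepsilon_0$
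\begin{equation}\label{Growth}
|F(x)|_0\le C\varepsilon^q|x|_1+C_\varepsilon,\qquad x\in\B_\varepsilon\cap E_1 .
\end{equation}

\begin{proof}[Proof of Claim 1]
Choose $t_\varepsilon\in(0,1]$ such that $K(t,x_0)\le\varepsilon t^\mu$, $|S(t)x_0-x_0|_\mu\le\varepsilon$ and $t^{1-\mu}\le\varepsilon$ for $t\le t_\varepsilon$. Then
\begin{equation}\label{SmallK}
K(t,x)\le2\varepsilon t^\mu,\qquad |S(t)x-x_0|_\mu\le C\varepsilon\qquad(x\in\B_\varepsilon,\ t\le t_\varepsilon).
\end{equation}
In particular $S(t)x\in\B_{r_0}$ if $\varepsilon_0$ is small. Let $x\in\B_\varepsilon\cap E_1$, $t_k:=2^{-k}t_\varepsilon$ and $y_k:=S(t_k)x$. Let $n\ge0$ be minimal with $|x|_1\le\varepsilon t_n^{\mu-1}$.

Consider the pair $(y_k,y_{k+1})$ if $k<n$, and the pair $(y_n,x)$ if $k=n$. By \eqref{Semi}, both members have $E_1$--norm at most $C\varepsilon t_k^{\mu-1}$, and their difference has $E_0$--norm at most $C\varepsilon t_k^\mu$. We apply \eqref{Diff} with $\vartheta=0$ and $\lambda=C\varepsilon^{1/(1-\mu)}/t_k\ge1$, and find that the two values of $F$ differ by at most $C\varepsilon^{1+q}t_k^{\mu-1}$. Summing over $k$ and using the minimality of $n$,
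\[
|F(x)-F(y_0)|_0\le C\varepsilon^{1+q}t_n^{\mu-1}\le C\varepsilon^q|x|_1+C_\varepsilon .
\]
Finally $|F(y_0)|_0\le C_\varepsilon$, by \eqref{Diff} for the pair $(y_0,S(t_\varepsilon)x_0)$.
\end{proof}

The case $\varepsilon=\varepsilon_0$ gives
\begin{equation}\label{Linear}
|A(x)x|_0+|F(x)|_0\le C(1+|x|_1),\qquad |R(x,y)|_0\le C(1+|x|_1+|y|_1)
\end{equation}
for $x,y\in\B_{\varepsilon_0}\cap E_1$. The next claim is the central step. It provides both the regularity of $L_p$--solutions and the a priori bound needed for existence.

\claim{2} Let $p>1$. For each sufficiently small $\varepsilon>0$ there is $T_\varepsilon\in(0,t_\varepsilon]$ such that every $L_p$--solution $u:[0,T]\to\B_\varepsilon$ with $T\le T_\varepsilon$ is classical and satisfies
\begin{equation}\label{Apriori}
1+|u(t)|_1+|\dot u(t)|_0\le C\varepsilon t^{\mu-1},\qquad 0<t\le T .
\end{equation}

\begin{proof}[Proof of Claim 2]
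We may assume $g:=1+|u|_1\in L_p(0,T)$, since the general case follows by considering $u(s+\cdot)$ and letting $s\to0$. Fix $\nu\in(0,1-\gamma]$ so small that $\nu<\mu$ and $r:=1+\nu/(1-\mu)<p$. Define
\[
\fM g(t):=\sup_{0<h\le t}\Big(\frac1h\int_{t-h}^tg(s)^r\,ds\Big)^{1/r}.
\]
For almost every $t$ we have $u(t)\in E_1$ and $g(t)\le G:=\fM g(t)<\infty$. Fix such a $t$.

For $s<t$ with $u(s)\in E_1$, put $H:=G+g(s)$ and $\lambda:=H^{1/(1-\mu)}$. Since $|\dot u|_0\le Cg$ by \eqref{Linear}, we have
\[
|u(t)-u(s)|_0\le C(t-s)H,\qquad |u(t)-u(s)|_1\le H,
\]
and hence $|u(t)-u(s)|_\gamma\le C(t-s)^{1-\gamma}H$. We use \eqref{Diff} if $\lambda(t-s)\le1$, and \eqref{Linear} otherwise. This gives
\begin{equation}\label{RBound}
|R(u(t),u(s))|_0\le CH\min\{1,(\lambda(t-s))^{1-\gamma}\}\le C(t-s)^\nu H^r .
\end{equation}
Let $B:=A(u(t))$ and $0<h\le t$. Equation \eqref{Frozen} with $x=u(t)$ yields
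\[
u(t)=e^{-hB}u(t-h)+B^{-1}(1-e^{-hB})F(u(t))+\int_{t-h}^te^{-(t-s)B}R(u(t),u(s))\,ds .
\]
A dyadic decomposition shows that $\int_{t-h}^t(t-s)^{\nu-1}(G+g(s))^r\,ds\le Ch^\nu G^r$. Estimating the three terms in $E_1$ by \eqref{Semi}, \eqref{SmallK}, \eqref{Growth} and \eqref{RBound}, we obtain
\[
g(t)\le C\varepsilon h^{\mu-1}+C\varepsilon^qG+C_\varepsilon+C(h^{1-\mu}G)^{r-1}G .
\]
Now take $h:=\min\{t,(\varepsilon^{1/2}/G)^{1/(1-\mu)}\}$, and choose $T_\varepsilon$ with $C_\varepsilon\le\varepsilon T_\varepsilon^{\mu-1}$. With $w(t):=t^{\mu-1}$ and $\eta:=C(\varepsilon^{1/2}+\varepsilon^q+\varepsilon^{(r-1)/2})$ we arrive at
\begin{equation}\label{Pointwise}
g\le C\varepsilon w+\eta\,\fM g\qquad\text{almost everywhere in }(0,T).
\end{equation}

The operator $\fM$ is monotone and sublinear. As $r<p$, the Hardy--Littlewood theorem shows that it is bounded on $L_p(0,T)$, uniformly in $T$. As $r(1-\mu)<1$, we have $\fM w\le Cw$. Iterating \eqref{Pointwise} gives
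\[
g\le C\varepsilon\sum_{k<n}(C\eta)^kw+\eta^n\fM^ng .
\]
For small $\varepsilon$ the sum is at most $2w$, and the last term tends to zero in $L_p$. Hence \eqref{Apriori} holds almost everywhere.

On each interval $[s,T]$ with $s>0$, the function $u$ is now Lipschitz in $E_0$ and essentially bounded in $E_1$. By interpolation and \eqref{Diff}, $A(u(\cdot))$ is H\"older continuous there, and $F(u(\cdot))$ agrees almost everywhere with a H\"older continuous function. Proposition~\ref{Lin}, applied on short subintervals, gives $u\in C^1((0,T],E_0)\cap C((0,T],E_1)$. By continuity, the equation and \eqref{Apriori} hold everywhere.
\end{proof}

\claim{3} For each sufficiently small $\varepsilon>0$ there are $\delta_\varepsilon\in(0,\varepsilon/2)$ and $\tau_\varepsilon\in(0,T_\varepsilon]$ such that every $L_2$--solution on $[0,T]$ with $T\le\tau_\varepsilon$ and $u(0)\in\B_{\delta_\varepsilon}$ remains in $\B_{\varepsilon/2}$.

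\begin{proof}[Proof of Claim 3]
Suppose $u([0,t])\subset\B_\varepsilon$. By \eqref{Growth} and \eqref{Apriori}, the function $f:=(A(x_0)-A(u))u+F(u)$ satisfies $|f(s)|_0\le C\varepsilon^{1+q}s^{\mu-1}+C_\varepsilon$ on $(0,t]$. From $u(t)=S(t)u(0)+\int_0^tS(t-s)f(s)\,ds$ and \eqref{Semi} we get
\[
|u(t)-x_0|_\mu\le C\delta_\varepsilon+|S(t)x_0-x_0|_\mu+C\varepsilon^{1+q}+C_\varepsilon t^{1-\mu}.
\]
This is at most $\varepsilon/2$ if first $\varepsilon$, and then $\delta_\varepsilon$ and $\tau_\varepsilon$, are small. The claim follows because $u$ is continuous in $E_\mu$.
\end{proof}

\claim{4} Let $\kappa,\theta$ be as in (a). If $\varepsilon$ is sufficiently small and $T\le T_\varepsilon$, then any two classical solutions $u,v:[0,T]\to\B_\varepsilon$ satisfy
\[
\|u-v\|_{C([0,T],E_\theta)}\le Cd^\kappa,\qquad d:=|u(0)-v(0)|_{\beta_*}.
\]

\begin{proof}[Proof of Claim 4]
By \eqref{Apriori} and interpolation,
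\[
|u(t)-u(t')|_\mu\le C\varepsilon\big(|t-t'|/s\big)^{1-\mu},\qquad t,t'\in[s,T].
\]
Fix $L\ge2$ with $M_1(M,1-\mu)\le L^{\theta/2}$. For small $\varepsilon$, Proposition~\ref{Lin} applies to $A(u(\cdot))$ on every interval $[s,Ls]\cap(0,T]$. Splitting $[s,t]$ at the points $t/L^k$, we find that the evolution operator satisfies
\begin{equation}\label{Evol}
\|U(t,s)\|_{\cL(E_0,E_\vartheta)}\le2M_1(t/s)^{\theta/2}(t-s)^{-\vartheta},\qquad 0<s<t\le T .
\end{equation}
Put $y(t):=S(t)(v(0)-u(0))$ and $z:=v-u-y$. Then
\[
\dot z+A(u)z=f:=R(u,v)+(A(x_0)-A(u))y .
\]
By \eqref{Apriori} and \eqref{Semi} we have $|z(t)|_0\le Ct^\mu$ and $|z(t)|_1\le Ct^{\mu-1}$. Since $\theta\le\mu$, the number
\[
Z:=\sup_{0<t\le T}t^{-\theta}\big(|z(t)|_0+t^\gamma|z(t)|_\gamma\big)
\]
is finite. Moreover $|z(t)|_\vartheta\le Zt^{\theta-\vartheta}$ for $0\le\vartheta\le\gamma$, and $|y(t)|_\vartheta\le Cdt^{\beta_*-\vartheta}$ for $\beta_*\le\vartheta\le1$. Thus \eqref{Diff}, with $\vartheta=\beta_*$ and $\lambda=C\varepsilon^{1/(1-\mu)}/t$, gives
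\begin{equation}\label{fBound}
|R(u(t),v(t))|_0+|f(t)|_0\le Cdt^{\beta_*-1}+C\varepsilon^qZt^{\theta-1}.
\end{equation}
By \eqref{Linear} we also have $|f(t)|_0\le Ct^{\mu-1}$. As $\min\{dt^{\beta_*},t^\mu\}\le d^\kappa t^\theta$, it follows that
\[
|f(t)|_0\le C(d^\kappa+\varepsilon^qZ)t^{\theta-1}.
\]
By \eqref{Evol}, $U(t,s)z(s)\to0$ as $s\to0$. Hence $z(t)=\int_0^tU(t,s)f(s)\,ds$, and \eqref{Evol} with $\vartheta\in\{0,\gamma\}$ yields $Z\le C(d^\kappa+\varepsilon^qZ)$. So $Z\le Cd^\kappa$ for small $\varepsilon$. Finally $|z(t)|_\theta\le Z$, and $|y(t)|_\theta\le C|v(0)-u(0)|_\theta\le Cd^\kappa$ by interpolation.
\end{proof}

\claim{5} Let $J=[s,T]$, and let $v_n:J\to\B_{\varepsilon_0}$ be bounded in $C^1(J,E_0)\cap C(J,E_1)$. Suppose that $v_n\to u$ and $e_n:=\dot v_n+A(v_n)v_n-F(v_n)\to0$ in $C(J,E_0)$. Then $u$ is a classical solution on $J$. If all $e_n$ vanish, then $v_n\to u$ in $C^1([s',T],E_0)\cap C([s',T],E_1)$ for every $s'>s$.

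\begin{proof}[Proof of Claim 5]
By interpolation, $(v_n)$ is bounded in $C^{1-\gamma}(J,E_\gamma)$ and converges in $C(J,E_\gamma)$. By (H1) and \eqref{Diff}, the sequences $A(v_n)$ and $F(v_n)$ are bounded in $C^{1-\gamma}$ and converge uniformly, to $A(u)$ and to some $f$. They therefore converge in $C^\nu$ for $\nu<1-\gamma$. On short subintervals we pass to the limit in the variation of constants formula for
\[
\dot v_n+A(u)v_n=(A(u)-A(v_n))v_n+F(v_n)+e_n .
\]
By Proposition~\ref{Lin}, $u$ solves $\dot u+A(u)u=f$ on $(s,T]$, and it is $C^1$ in $E_0$ and locally H\"older continuous in $E_1$ there. Now \eqref{Diff} shows that $f=F(u)$ on $(s,T]$.

If $e_n=0$, then $z_n:=v_n-u$ solves
\[
\dot z_n+A(v_n)z_n=(A(u)-A(v_n))u+F(v_n)-F(u).
\]
On compact subintervals of $(s,T]$ the right side tends to zero in a H\"older norm. The last assertion follows from \eqref{LinEst} with $k=0$ and from the equation.
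\end{proof}

\claim{6} For each $N\ge1$ there is $h_N>0$ such that, for $x\in\B_{\varepsilon_0/2}\cap E_1$ with $|x|_1\le N$, problem \eqref{Eq} has a classical solution $u:[0,h_N]\to\B_{\varepsilon_0}$ with $|u(t)|_1\le CN$.

\begin{proof}[Proof of Claim 6]
For $L\ge N$ and $J=[0,h]$ let
\[
W:=\{v\in C^1(J,E_0)\cap C(J,E_1): v(0)=x,\ |\dot v|_0+|v|_1\le L\}.
\]
Each $v\in W$ satisfies $|v(t)-v(s)|_\gamma\le2L|t-s|^\nu$ with $\nu:=1-\gamma$. If $h$ is small in terms of $L$, then $v$ has values in $\B_{\varepsilon_0}$ and $h^\nu([A(v)]_\nu+[F(v)]_\nu)\le1$. Let $w=\Phi(v)$ solve $\dot w+A(v)w=F(v)$, $w(0)=x$. Since $\|F(v)\|_\infty\le|F(x)|_0+1$, estimates \eqref{LinEst} and \eqref{Linear} give $|\dot w|_0+|w|_1\le C_1N$, where $C_1\ge1$ does not depend on $L$. With $L:=C_1N$ we have $\Phi(W)\subset W$.

For $w_i=\Phi(v_i)$, the difference $z=w_1-w_2$ solves
\[
\dot z+A(v_1)z=(A(v_2)-A(v_1))w_2+F(v_1)-F(v_2),\qquad z(0)=0.
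\]
Hence $\|z\|_{C(J,E_\gamma)}\le C(L)h^{1-\gamma}\|v_1-v_2\|_{C(J,E_\gamma)}$. For small $h$, the iterates $v_{n+1}=\Phi(v_n)$, $v_0\equiv x$, therefore converge in $C(J,E_\gamma)$. Their residuals
\[
e_{n+1}=(A(v_{n+1})-A(v_n))v_{n+1}+F(v_n)-F(v_{n+1})
\]
tend to zero uniformly. Claim 5 and \eqref{Fatou} finish the proof.
\end{proof}

\medskip
(a) Suppose two classical solutions agree up to time $t_0$. Claim 4, with their common value at $t_0$ in the role of $x_0$, shows that they agree somewhat longer. Thus classical solutions are unique.

Fix $\varepsilon$ so small that Claims 2 (with $p=2$), 3 and 4 hold. Put $\tau:=\tau_\varepsilon$ and $\delta:=\delta_\varepsilon/2$. For $x\in\B_{\delta_\varepsilon}\cap E_1$, Claim 6 gives a solution on some interval $[0,h]$. By Claims 2 and 3, any continuation of it as an $L_2$--solution on $[0,T]$, $h\le T\le\tau$, is classical, stays in $\B_{\varepsilon/2}$, and has $|u(T)|_1\le C\varepsilon h^{\mu-1}$. We can thus apply Claim 6 repeatedly with a fixed step, and obtain a classical solution on $[0,\tau]$.

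Now let $x\in\B_\delta$, and let $u_n$ be classical solutions on $[0,\tau]$ with $u_n(0)\in\B_{\delta_\varepsilon}$ and $u_n(0)\to x$ in $E_\mu$. Such sequences exist because $E_1$ is dense in $E_\mu$. By Claims 3 and 4, $u_n$ converges in $C([0,\tau],E_0)$ to some $u$. By \eqref{Apriori} and Claim 5, $u$ solves the equation on $(0,\tau]$, and the convergence holds in $C^1([s,\tau],E_0)\cap C([s,\tau],E_1)$ for all $s>0$. Next we apply Claims 2 and 3 with $x$ in the role of $x_0$. For every $\eta>0$ they give $s>0$ such that, for all large $n$,
\[
|u_n(t)-x|_\mu+t^{1-\mu}\big(|\dot u_n(t)|_0+|u_n(t)|_1\big)\le\eta,\qquad 0<t\le s .
\]
The same bound then holds for $u$. Hence $u\in\E_{1,\mu}([0,\tau])\cap C([0,\tau],E_\mu)$, and $u_n\to u$ in the norm of this space. This proves existence and continuous dependence. Estimate \eqref{Holder} is Claim 4.

\medskip
(b) and (c). Let $v$ be an $L_p$--solution with $p>1$, and let $t_0\in(0,T]$. Claim 2 with $x_0=v(t_0)$ applies on a short interval that is a neighborhood of $t_0$ in $[0,T]$. Hence $v$ is classical. By (a), a classical solution belongs to $\E_{1,\mu}$, and so to $W^1_p(E_0)\cap L_p(E_1)$ for $1<p<1/(1-\mu)$. It follows that a concatenation of two classical solutions is classical. Together with (a), this gives the maximal solution and the assertion on $L_p$--solutions.

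If $t^+(x)<\infty$ and $u(t_n,x)\to x_0\in V_\mu$, then by (a) the solution starting at $u(t_n,x)$ exists for a time that is independent of large $n$. This contradicts maximality and proves (c).

Finally let $v$ be a pointwise solution, with countable exceptional set $D$. Let $\Sigma$ be the set of $t\in(0,T)$ that have no neighborhood on which $v\in C^1(E_0)\cap C(E_1)$. It is closed in $(0,T)$. If $(s,t)\subset(0,T)$ does not meet $\Sigma$, then uniqueness and (c) show that $v=u(\cdot-s,v(s))$ on $[s,t]$. So it suffices to prove $\Sigma=\emptyset$. By concatenation we also see that $\Sigma$ has no isolated points.

Suppose $\Sigma\ne\emptyset$. It is covered by the points of $D\cap\Sigma$, each nowhere dense in $\Sigma$, and by the sets $\Sigma_N:=\{t\in\Sigma\setminus D:|v(t)|_1\le N\}$, $N\in\mathbb N$. By Baire's theorem there are $N$ and an open interval $I$ such that $\Sigma_N\cap I$ is dense in $\Sigma\cap I\neq\emptyset$. Pick $t_0\in\Sigma\cap I$ and put $x_0:=v(t_0)$. Shrink $I$ around $t_0$ so that $v(I)\subset\B_\delta$ and $|I|\le\min\{\tau,h_N\}$. By Claim 6,
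\[
|u(t,v(s))|_1\le CN,\qquad 0<t\le|I|,
\]
for $s\in\Sigma_N\cap I$. By continuous dependence this holds for all $s\in\Sigma\cap I$.

Choose $s_1<s_2$ in $\Sigma\cap I$ such that $(s_1,s_2)$ meets $\Sigma$. Each component of $(s_1,s_2)\setminus\Sigma$ has its left endpoint in $\Sigma\cap I$, so $|v|_1\le CN$ on it. On $(\Sigma\cap I)\setminus D$ a bound of the same form follows from \eqref{Fatou}. By \eqref{Linear}, both $|v|_1$ and $|\dot v|_0$ are thus bounded on $[s_1,s_2]\setminus D$. The mean value inequality, which permits a countable exceptional set, shows that $v$ is Lipschitz in $E_0$ on $[s_1,s_2]$. As $v$ is differentiable off $D$, it lies in $W^1_\infty((s_1,s_2),E_0)$. It is strongly measurable in $E_1$, being the limit of $S(1/n)v$ off $D$. So $v$ is an $L_2$--solution on $[s_1,s_2]$, and hence classical there. This contradicts $(s_1,s_2)\cap\Sigma\neq\emptyset$.
\end{proof}

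\begin{proof}[Proof of Corollary~\ref{Semiflow}]
The first two assertions follow by covering a compact piece of an orbit by finitely many balls from (a), taking $\kappa=1$ if $\beta_*=\mu$. For the third, let $u,v$ be as in Claim 4, with $\kappa=1$ and $\theta=\mu$. By \eqref{fBound} and $Z\le Cd$ we have $\|R(u,v)\|_{\E_{0,\mu}}\le Cd$. The difference $w=v-u\in\E_{1,\mu}$ solves
\[
\dot w+A(x_0)w=(A(x_0)-A(u))w+R(u,v).
\]
Maximal regularity gives $\|w\|_{\E_{1,\mu}}\le Cd+C\varepsilon\|w\|_{\E_{1,\mu}}$, uniformly for $\tau\le1$, and we take $\varepsilon$ small.
\end{proof}

\section{Sharpness}\label{S3}

All examples in this section have continuous maximal regularity and a compact embedding $E_1\hookrightarrow E_0$. Subscripts on $x$, $y$ and $u$ now denote coordinates. Given numbers $1\le\lambda_k\to\infty$, let
\[
E_0:=c_0,\qquad \Lambda x:=(\lambda_kx_k)_k,\qquad E_1:=\{x:\Lambda x\in c_0\}.
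\]
Then $E_\theta=\{x:\lambda_k^\theta x_k\to0\}$, and we use the equivalent norm $|x|_\theta=\sup_k\lambda_k^\theta|x_k|$. We have $\Lambda\in\cM_\mu(E_1,E_0)$. This follows from the scalar bound
\[
\lambda^{1-\mu}e^{-\lambda t}+\lambda\int_0^te^{-\lambda(t-s)}s^{\mu-1}\,ds\le Ct^{\mu-1}
\]
and the density of data with finitely many non--zero coordinates. The class $\cM_\mu(E_1,E_0)$ is open in $\cL(E_1,E_0)$ and stable under perturbations from $\cL(E_0)$; see \cite{An90,CS01}. We use the cut--off function
\[
\varphi(s):=\min\{1,\max\{s-1,0\}\},
\]
which vanishes for $s\le1$ and equals one for $s\ge2$.

\subsection{Non--Uniqueness for $p=1$}
The equation below can be read in two ways. It is \eqref{Eq} with $A=\Lambda-B$ and $F=0$. It is also \eqref{Eq} with constant $A=\Lambda$ and a nonlinearity having any prescribed critical index.

\begin{thm}\label{NonUnique}
Let $\mu\in(0,1)$, $\beta\in(\mu,1]$, $\beta_1\in[0,1)$ and $\rho>0$ satisfy $\rho(\beta-\mu)+\beta_1=1$. There are a sequence $(\lambda_k)$ and a globally Lipschitz map $B:E_\mu\to\cL(E_1,E_0)$ with the following properties.
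\begin{itemize}
\item[(i)] $\Lambda-B(x)\in\cM_\mu(E_1,E_0)$ for all $x\in E_\mu$.
\item[(ii)] The map $F(x):=B(x)x$ extends from $E_1$ to $E_\beta\cap E_{\beta_1}$, and
\[
|F(x)-F(y)|_0\le C\big(|x|_\beta^\rho+|y|_\beta^\rho\big)|x-y|_{\beta_1}.
\]
\item[(iii)] Besides $u=0$, the problem $\dot u+\Lambda u=B(u)u$, $u(0)=0$, has a second solution in
\[
C([0,1],E_\mu)\cap W^1_1((0,1),E_0)\cap L_1((0,1),E_1).
\]
\end{itemize}
\end{thm}

In the second solution, the $k$th mode is active near the $k$th generation of a Cantor set of times, and it is driven by all the higher modes.

\begin{proof}
Fix an integer $Q$ with $Q^{1/\mu-1}>10$. The indices run over $k\ge k_0$, where $k_0$ is large. Put
\begin{gather*}
a_k:=k^{-1/(2\max\{1,\rho\})},\qquad S_k:=Q^{-k}k^{-2},\qquad \lambda_k:=(a_k/S_k)^{1/\mu},\qquad \ell_k:=1/\lambda_k,\\
b_k:=\frac{k^2}{(k-1)^2}-1\le\frac3k,\qquad h_k:=b_k\lambda_kS_k .
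\end{gather*}
Then $\lambda_{k+1}>10Q\lambda_k$. For large $k_0$ the sequence $(h_k)$ is increasing and $10\ell_{k_0}\le1$. A telescoping sum gives
\begin{equation}\label{Mass}
\sum_{l>k}Q^{l-k}h_l\ell_l=Q^{-k}\sum_{l>k}\big((l-1)^{-2}-l^{-2}\big)=S_k .
\end{equation}
With $\zeta_k=\zeta_k(x):=x_k/S_k$, define
\[
\chi_k(x):=\varphi(16\zeta_k)\Big(1-\max_{k<l\le2k}\varphi(32\zeta_l)\Big),\qquad \psi_k(x):=b_k\,\frac{\chi_k(x)}{\zeta_k},
\]
where $\psi_k:=0$ if $\zeta_k=0$. Set
\[
(B(x)y)_j:=\sum_{k>j}\psi_k(x)\lambda_ky_k,\qquad\text{so that}\qquad F_j(x)=\sum_{k>j}h_k\chi_k(x).
\]
If $\chi_k(x)\ne0$, then $\zeta_k>1/16$, and $\zeta_l<1/16$ for $k<l\le2k$. Hence, for each $x$, every block $2^n\le k<2^{n+1}$ contains at most one $k$ with $\chi_k(x)\ne0$.

\smallskip
(i) Since $|\psi_k|\le16b_k$, summation over the blocks gives $\sum_k|\psi_k(x)|\le C/k_0$. So $B(x)\in\cL(E_1,E_0)$ has norm at most $C/k_0$, and (i) holds for large $k_0$. We have $|\zeta_l(x)-\zeta_l(y)|\le|x-y|_\mu/a_l$. Hence the Lipschitz constant of $\psi_k$ on $E_\mu$ is at most $Cb_k/a_{2k}\le Ck^{-1/2}$. Each block contains at most two $k$ with $\psi_k(x)\neq\psi_k(y)$, and so $B$ is globally Lipschitz.

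\smallskip
(ii) As $(h_k)$ is increasing,
\[
h_k|\chi_k(x)-\chi_k(y)|\le C\max_l h_l|\zeta_l(x)-\zeta_l(y)|\le C\max_l b_l\lambda_l^{1-\beta_1}|x-y|_{\beta_1},
\]
where $l$ ranges over the indices in $[k,2k]$ with $\max\{\zeta_l(x),\zeta_l(y)\}>1/32$. For these $l$ we have $a_l\lambda_l^{\beta-\mu}\le32\max\{|x|_\beta,|y|_\beta\}$. Since $1-\beta_1=\rho(\beta-\mu)$,
\[
b_l\lambda_l^{1-\beta_1}\le Cb_la_l^{-\rho}\big(|x|_\beta^\rho+|y|_\beta^\rho\big)\le Ck^{-1/2}\big(|x|_\beta^\rho+|y|_\beta^\rho\big).
\]
Summation over the blocks gives the estimate. The case $y=0$ shows that $\sum_kh_k\chi_k(x)$ converges, so $F(x)\in c_0$.

\smallskip
(iii) Define finite sets of times by
\[
P_{k_0}:=\{0\},\qquad P_{k+1}:=\{\xi+i\ell_k/Q:\xi\in P_k,\ i=0,\dots,Q-1\},
\]
and put
\[
I_k:=\bigcup_{\xi\in P_k}[\xi+\ell_k,\xi+2\ell_k],\qquad O_k:=\bigcup_{\xi\in P_k}[\xi,\xi+10\ell_k].
\]
Because $10\ell_{k+1}<\ell_k/Q$, the following facts hold by induction. The set $P_k$ has $Q^{k-k_0}$ points, more than $10\ell_k$ apart. For $l>k$, the set $O_l$ lies in the union of the intervals $[\xi,\xi+\ell_k)$, $\xi\in P_k$, and each of these contains exactly $Q^{l-k}$ components of $O_l$. In particular $O_l\cap I_k=\emptyset$ for $l>k$.

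Call a measurable function $\sigma_l$ on $[0,1]$ \emph{admissible} if $\mathbf 1_{I_l}\le\sigma_l\le\mathbf 1_{O_l}$. Given admissible $\sigma_l$ for all $l>k$, define
\begin{equation}\label{Mode}
u_k(t):=\int_0^te^{-\lambda_k(t-s)}\sum_{l>k}h_l\sigma_l(s)\,ds .
\end{equation}
The source $\sum_{l>k}h_l\sigma_l$ vanishes outside the intervals $[\xi,\xi+\ell_k)$, $\xi\in P_k$. By \eqref{Mass}, its integral over each of them lies between $S_k$ and $10S_k$. Hence $u_k\ge e^{-2}S_k$ on $I_k$. If $\xi(t)$ is the last point of $P_k$ in $[0,t]$, then
\[
u_k(t)\le10S_k\sum_{\xi\in P_k,\ \xi\le t}e^{1-\lambda_k(t-\xi)}\le28S_ke^{-\lambda_k(t-\xi(t))}.
\]
Consequently
\begin{equation}\label{OnOff}
0\le u_k\le28S_k,\qquad u_k>S_k/8\ \text{ on }I_k,\qquad u_k<S_k/32\ \text{ off }O_k .
\end{equation}
The same functions $\sigma_l$ determine $u_{k+1},\dots,u_{2k}$, which obey the corresponding bounds. Therefore $\chi_k(u(t))$ is well defined, equals one on $I_k$, and vanishes off $O_k$. In other words, $\chi_k(u(\cdot))$ is admissible.

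For $n>k_0$ put $\sigma_l^n:=\mathbf 1_{I_l}$ for $l>n$. Then define $\sigma_k^n:=\chi_k(u^n(\cdot))$ successively for $k=n,n-1,\dots,k_0$, where $u^n$ is given by \eqref{Mode} with $\sigma^n$ in place of $\sigma$. All these functions are admissible, so all sources are dominated by the integrable function $\sum_lh_l\mathbf 1_{O_l}$. For fixed $k$, the sequence $(u_k^n)_n$ is thus bounded and equicontinuous. Along a diagonal subsequence, $u_k^n\to u_k$ uniformly for every $k$. Each $\chi_l$ is a continuous function of finitely many coordinates, so $\sigma_l^n\to\chi_l(u)$. By dominated convergence, \eqref{Mode} and \eqref{OnOff} hold with the admissible functions $\sigma_l=\chi_l(u)$.

Thus $u$ solves the equation in each coordinate, $u(0)=0$, and $u\ne0$. From $\lambda_k^\mu u_k\le28a_k\to0$ we get $u\in C([0,1],E_\mu)$. The source in \eqref{Mode} has total integral at most $10Q^{k-k_0}S_k\le10k^{-2}$. Hence
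\[
\sum_k\int_0^1\big(|\dot u_k|+\lambda_k|u_k|\big)\,dt\le30\sum_kk^{-2}<\infty ,
\]
and $u\in W^1_1((0,1),E_0)\cap L_1((0,1),E_1)$.
\end{proof}

\subsection{Exponents, Dependence on the Data, and Blow--Up}
Part (a) below is in the spirit of the counterexample in \cite{PSW18}. Part (c) shows that the criterion in \cite[Theorem 2.2(c)]{LS}, which asks for a bound in $E_\delta$ with $\delta>\mu$, does not extend to $\delta=\mu$.

\begin{prop}\label{Sharp}
Let $\lambda_k=2^k$, $k\ge0$, and $V_\mu=E_\mu$. Let $\beta\in(\mu,1]$, $\beta_1\in[0,1)$ and $\rho=\rho_1>0$.
\begin{itemize}
\item[{\bf (a)}] Suppose $\rho(\beta-\mu)+\beta_1>1$. There is $F$ satisfying \eqref{Struct} with $m=1$ such that, for $A=\Lambda$ and certain arbitrarily small $x\in E_\mu$, problem \eqref{Eq} has no solution on any interval.
\item[{\bf (b)}] Suppose $\rho(\beta-\mu)+\beta_1=1$ and $\beta_1<\mu$. There is $F$ satisfying {\bf (H2)} with $m=1$ such that, for $A=\Lambda$ and all small $\tau,\delta$, the solution map $\bar B_{E_\mu}(0,\delta)\to C([0,\tau],E_\mu)$ is not uniformly continuous. Moreover, for given $\theta$ the exponent $\kappa$ in \eqref{Holder} cannot be increased.
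\item[{\bf (c)}] There are a bounded, globally Lipschitz map $A:E_\mu\to\cM_\mu(E_1,E_0)$ and $x\in E_1$ such that, for $F=0$, we have $t^+(x)\le1$ and $\sup_{t<t^+(x)}|u(t,x)|_\mu<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Write $z_k:=\lambda_k^\mu x_k$, and let $e_k$ be the unit vectors.

(a) Let $F_k(x):=\lambda_k^{\rho\beta+\beta_1}|x_k|^\rho x_k$, which satisfies \eqref{Struct}. Put $\eta:=\rho(\beta-\mu)+\beta_1-1>0$. Along a solution, $w_k:=\lambda_k^{\eta/\rho}z_k$ satisfies $\dot w_k=\lambda_k(|w_k|^\rho w_k-w_k)$. Take $w_k(0)=2$ for $k\ge n$, and $w_k(0)=0$ for $k<n$. This initial value lies in $E_\mu$ and has norm $2\lambda_n^{-\eta/\rho}$. For $k\ge n$, its $k$th coordinate blows up at time $c/\lambda_k$, with $c$ independent of $k$.

(b) Let $F_0(x):=x_0$ and
\[
F_k(x):=\lambda_k^{1-\mu}|z_k|^{1+\rho}\sin\big(\lambda_k^{\mu-\beta_1}x_0\big),\qquad k\ge1 .
\]
Since $\lambda_k^{1-\beta_1}|z_k|^\rho\le|x|_\beta^\rho$, we have
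\[
|\partial_{x_k}F_k|\le(1+\rho)|x|_\beta^\rho\lambda_k^{\beta_1},\qquad |\partial_{x_0}F_k|\le|x|_\mu|x|_\beta^\rho .
\]
So (H2) holds. Consider the initial values
\[
x:=\tfrac\delta2\lambda_k^{-\mu}e_k,\qquad y:=x-\tfrac\pi2\lambda_k^{\beta_1-\mu}e_0 ,
\]
which lie in $\bar B_{E_\mu}(0,\delta)$ for large $k$. The zeroth coordinate of a solution is constant. Thus $z_k$ solves $\dot z=-\lambda_kz$ in the first case and $\dot z=-\lambda_k(z+z^{1+\rho})$ in the second, with $z(0)=\delta/2$. At $t=1/\lambda_k$ the two values differ by some $c>0$ independent of $k$. For $\theta=\kappa\beta_1+(1-\kappa)\mu$ and $0\le\kappa\le1$ it follows that
\[
|u(1/\lambda_k,x)-u(1/\lambda_k,y)|_\theta\ge c\lambda_k^{\theta-\mu}=c\big(\tfrac2\pi|x-y|_1\big)^\kappa .
\]
As $|x-y|_1\to0$ for $k\to\infty$, both assertions follow, the first by taking $\kappa=0$.

(c) Let $A:=\Lambda-B$, where $(B(x)y)_0:=0$ and
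\[
(B(x)y)_{k+1}:=8\cdot2^{1-\mu}\,\frac{\varphi(z_k)}{z_k}\,\lambda_ky_k .
\]
The function $\varphi(s)/s$, extended by zero at $s=0$, is bounded and Lipschitz, and hence so is $B$. For $x\in E_\mu$ only finitely many entries of $B(x)$ are non--zero. Thus $B(x)\in\cL(E_0)$ and $A(x)\in\cM_\mu(E_1,E_0)$. The equation reads
\[
\dot z_0=-z_0,\qquad \dot z_{k+1}=\lambda_{k+1}\big(8\varphi(z_k)-z_{k+1}\big).
\]
For $x=8e_0$ we have $0\le z_k\le8$ as long as the solution exists. Suppose $t^+(x)>1$. Then $z_0\ge2$ on $[0,1]$. If $z_k\ge2$ on $[1-2^{-k},1]$, then $z_{k+1}\ge8(1-e^{-1})\ge2$ on $[1-2^{-k-1},1]$. So $z_k(1)\ge2$ for all $k$, which contradicts $u(1,x)\in E_\mu$.
\end{proof}

\begin{remark}
The value $\beta_j=1$ is compatible with \eqref{Crit} only if $\rho_j=0$. It cannot be admitted, because $A=\Lambda$ and $F(x)=2\Lambda x$ give the backward equation $\dot u=\Lambda u$.
\end{remark}

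\section{Applications}\label{S4}

\subsection{Surface Diffusion Flow}
Let $\Sigma$ be a circular cylinder in $\R^3$, or a smooth closed oriented hypersurface in $\R^n$. Fix $\alpha\in(0,1)$, and let $bc^s$ denote the little H\"older spaces. By \cite[Sections 4.1 and 4.4]{LS}, the surface diffusion flow for a height function $h$ over $\Sigma$ has the form \eqref{Eq} and satisfies (H1)--(H2). Here $E_0=bc^\alpha(\Sigma)$, $E_1=bc^{4+\alpha}(\Sigma)$, $\mu=1/4$, $\beta=3/4$, and $V_\mu\subset bc^{1+\alpha}(\Sigma)$ is an open set of admissible heights. Theorem~\ref{Main}(b) gives the following.

\begin{cor}
Let $h\in C([0,T],V_\mu)$ solve the surface diffusion flow for almost every $t$, and suppose that
\[
h\in W^1_{p,{\rm loc}}((0,T],bc^\alpha(\Sigma))\cap L_{p,{\rm loc}}((0,T],bc^{4+\alpha}(\Sigma))
\]
for some $p>1$. Then $h$ is the classical solution constructed in \cite{LS}. The same is true of every pointwise solution.
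\end{cor}

Theorem~\ref{NonUnique} shows that the case $p=1$ does not follow from (H1)--(H2). We do not know whether it holds for this particular flow.

\subsection{A Particle Driven by a Diffusing Field}
Indices with $\beta_j<\mu$ arise when the solution is evaluated at a point that is itself unknown. Let $r>1$, and let $b$ be a Lipschitz function on the circle $\mathbb T$. Consider
\begin{equation}\label{Particle}
\partial_tv=\partial_y^2v+b(y-\xi(t))\quad\text{on }\mathbb T,\qquad \dot\xi=|\partial_yv(t,\xi)|^{r-1}\partial_yv(t,\xi).
\end{equation}
On the line and with $b=0$, this system is invariant under the scaling $(v,\xi)\mapsto(\lambda^{-\alpha}v(\lambda^2t,\lambda y),\lambda^{-1}\xi(\lambda^2t))$ exactly when $\alpha=1-1/r$.

\begin{cor}
Let $1-1/r\le\alpha<1$. Then Theorem~\ref{Main} applies to \eqref{Particle}, which therefore generates a continuous semiflow on $bc^\alpha(\mathbb T)\times\R$.
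\end{cor}

\begin{proof}
Take $E_0=C(\mathbb T)\times\R$, $E_1=C^2(\mathbb T)\times\R$, $A=(-\partial_y^2,0)$ and $\mu=\alpha/2$. Then $E_\mu=bc^\alpha(\mathbb T)\times\R$. On bounded subsets of $E_\mu$ we have $\|v'\|_\infty\le C\|v\|_{C^2}^{(1-\alpha)/(2-\alpha)}$. Moreover, $|F(v,\xi)-F(w,\eta)|_0$ is at most
\[
C|\xi-\eta|+C\big(\|v'\|_\infty+\|w'\|_\infty\big)^{r-1}\big(\|v'-w'\|_\infty+\|v''\|_\infty|\xi-\eta|\big).
\]
Since $E_{1-\mu}\hookrightarrow C^1(\mathbb T)\times\R$, estimate \eqref{Struct} holds with $\beta=1$ and
\[
(\rho_1,\beta_1)=\Big(\frac{(r-1)(1-\alpha)}{2-\alpha},\,1-\mu\Big),\qquad(\rho_2,\beta_2)=(\rho_1+1,\,0).
\]
For both indices, \eqref{Crit} reads $(r-1)(1-\alpha)\le\alpha$, that is, $\alpha\ge1-1/r$.
\end{proof}

The scaling invariant space is reached here because $\beta_2=0$ is allowed. If $\beta_2$ were raised to $\mu$, condition \eqref{Crit} would fail for every $\alpha<1$.

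\begin{thebibliography}{99}

\bibitem{Am95} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{An90} S. B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{As12} T. Asai, Quasilinear parabolic equation and its applications to fourth order equations with rough initial data, \emph{J. Math. Sci. Univ. Tokyo} 19 (2012), 507--532.

\bibitem{Ba80} J.-B. Baillon, Caract\`ere born\'e de certains g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de Banach, \emph{C. R. Acad. Sci. Paris} 290 (1980), 757--760.

\bibitem{BC96} H. Brezis and T. Cazenave, A nonlinear heat equation with singular initial data, \emph{J. Anal. Math.} 68 (1996), 277--304.

\bibitem{Ch99} J.-Y. Chemin, Th\'eor\`emes d'unicit\'e pour le syst\`eme de Navier--Stokes tridimensionnel, \emph{J. Anal. Math.} 77 (1999), 27--50.

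\bibitem{CS01} Ph. Cl\'ement and G. Simonett, Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations, \emph{J. Evol. Equ.} 1 (2001), 39--67.

\bibitem{FK} N. Filonov and P. Khodunov, Non-uniqueness of Leray--Hopf solutions for a dyadic model, arXiv:2004.01074.

\bibitem{He72} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Vol.~III}, Springer, 2023.

\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, Pathological solutions to elliptic problems in divergence form with continuous coefficients, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 773--778.

\bibitem{LS} J. LeCrone and G. Simonett, On quasilinear parabolic equations and continuous maximal regularity, \emph{Evol. Equ. Control Theory} 9 (2020), 61--86; arXiv:1808.01032.

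\bibitem{Lu95} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MRW} B.-V. Matioc, L. Roberti and Ch. Walker, Quasilinear parabolic equations with superlinear nonlinearities in critical spaces, arXiv:2408.05067.

\bibitem{MW} B.-V. Matioc and Ch. Walker, Well-posedness of quasilinear parabolic equations in time-weighted spaces, arXiv:2312.07974.

\bibitem{May} R. May, Extension d'une classe d'unicit\'e pour les \'equations de Navier--Stokes, arXiv:0905.4166.

\bibitem{PSW18} J. Pr\"uss, G. Simonett and M. Wilke, Critical spaces for quasilinear parabolic evolution equations and applications, \emph{J. Differential Equations} 264 (2018), 2028--2074.

\bibitem{PW17} J. Pr\"uss and M. Wilke, Addendum to the paper ``On quasilinear parabolic evolution equations in weighted $L_p$-spaces II'', \emph{J. Evol. Equ.} 17 (2017), 1381--1388.

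\bibitem{TV} E. Theewis and M. Veraar, Skeleton evolution equations in critical spaces, arXiv:2612.41147.

\end{thebibliography}

\end{document}
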